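\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\SL}{{\rm SL}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{Nilpotent Galois groups over fields of algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an algebraic extension of $\QQ$, possibly of infinite degree.
We determine the finite nilpotent groups that are Galois groups over $K$,
and apply this to the inverse Galois problem over Hilbertian fields.
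\end{abstract}

\maketitle

\section{Introduction}
\noindent
By a theorem of Scholz, Reichardt and Shafarevich, every finite nilpotent group is a Galois group over every number field, cf.~\cite[\S9.6]{NSW}.
Over an infinite algebraic extension $K$ of $\QQ$ this may fail, and the inverse Galois problem asks which groups do occur.
A nilpotent group occurs if and only if its Sylow subgroups do, so we fix a prime $p$ and consider $p$-groups.
All homomorphisms of profinite groups are assumed to be continuous.

Write $\Gal(K)$ for the absolute Galois group of $K$.
For each place $v$ of $K$, finite or infinite, we fix an extension of $v$ to $\bar{\QQ}$ and let $D_v\leq\Gal(K)$ be its decomposition group. We put
\[
 \rho_p(K)=\dim_{\FF_p}\{\chi\in\Hom(\Gal(K),\ZZ/p) \mid \chi(D_v)=0 \mbox{ for all } v\}.
\]
This dimension is zero for a number field, but in general it can be positive or infinite.

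Several cases of the problem have been solved. Efrat \cite{Efrat} describes the maximal pro-$p$ Galois groups of algebraic fields when they are finitely generated.
Fried, Haran and V\"olklein \cite{FHV} show that the Galois groups over the field of totally real numbers are the groups generated by involutions.
If $K$ is Hilbertian, then all semiabelian groups occur, cf.~\cite[\S IV.2]{MalleMatzat}, but not every $p$-group is semiabelian.

Our main result answers the question for every $K$, with no assumption on the rank, on the real places, or on roots of unity.

\begin{theorem}\label{thm:main}
Let $K$ be an algebraic extension of $\QQ$ and let $G$ be a finite $p$-group.
Then $G$ is a Galois group over $K$ if and only if there exist distinct places $v_1,\dots,v_n$ of $K$ and homomorphisms $D_{v_i}\to G$ whose images, together with at most $\rho_p(K)$ further elements, generate $G$.
\end{theorem}

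It follows that a single abelian extension forces the existence of extensions of arbitrarily large nilpotency class.

\begin{theorem}\label{thm:auto}
Let $K$ be an algebraic extension of $\QQ$ and let $d\geq 1$.
Suppose that $(\ZZ/p)^{2d-1}$, if $p$ is odd, or $(\ZZ/4)^{3d-2}$, if $p=2$, is a Galois group over $K$.
Then so is every finite $p$-group that is generated by $d$ elements.
\end{theorem}

Conjecturally, every finite group is a Galois group over every Hilbertian field \cite{DebesDeschamps}. This is open even for $p$-groups, and for them we obtain the following. Here $\zeta_n$ denotes a primitive $n$-th root of unity.

\begin{theorem}\label{thm:hilb}
Let $F$ be a Hilbertian field of characteristic zero and let $K$ be the algebraic closure of $\QQ$ in $F$. Assume that
\begin{enumerate}
\item[(a)] $K$ has infinitely many cyclic extensions of degree $p$ in which all real places split, or
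\item[(b)] $K(\zeta_{2p})$ has only finitely many cyclic extensions of degree $p$.
\end{enumerate}
Then every finite $p$-group is a Galois group over $F$.
The assumption holds if $F=K$, if $\zeta_{2p}\in F$, or if $p=2$ and $K$ has only finitely many real places.
\end{theorem}

Theorem~\ref{thm:hilb} falls short of the conjecture for $p$-groups. For instance, it does not cover $F=K(t)$, where $K$ is the maximal $p$-extension of $\QQ$ and $p$ is odd.

A realization of $G$ over a number field $k\subseteq K$ is of use only if it is linearly disjoint from $K$, and the classical constructions give no control over this.
We therefore distinguish two cases. If infinitely many finite places of $K$ admit local $p$-extensions, then local conditions enforce linear disjointness, and we impose them with a theorem of Harpaz and Wittenberg \cite{HW}.
Otherwise, the Hasse principle allows us to climb a central series of $G$ while controlling all places at once; this use of the Hasse principle goes back to \cite{Neukirch} and \cite{Efrat}.
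Case (b) of Theorem~\ref{thm:hilb} requires regular realizations. We get these from Ramsey's theorem, which here plays the role of Shafarevich's shrinking process.

\section{Places of algebraic fields}
\noindent
Let $K$ be an algebraic extension of $\QQ$.
For a place $v$ of $K$ and a number field $k\subseteq K$ we let $D_{v|k}\leq\Gal(k)$ be the decomposition group of the chosen extension of $v$.
Then $\Gal(K)=\bigcap_k\Gal(k)$ and $D_v=\bigcap_k D_{v|k}$.
Hence the cohomology of these groups is the direct limit over $k$, and a homomorphism from $\Gal(K)$ (resp.~$D_v$) to a finite group extends to $\Gal(k)$ (resp.~$D_{v|k}$) for all sufficiently large $k$.

Let $n_v=\dim_{\FF_p}\Hom(D_v,\ZZ/p)$. We call a finite place $v$ {\bf active} if $n_v>0$.
If a finite place $v$ is not active, then every homomorphism from $D_v$ to a finite $p$-group is trivial.
We set $\kappa=2$ if $p$ is odd and $\kappa=3$ if $p=2$.

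\begin{lemma}\label{lem:local}
Let $v$ be an active place of $K$. Then $D_v$ has a free pro-$p$ quotient of rank $f$ for every positive integer $f\leq\lceil n_v/\kappa\rceil$. In particular, $\ZZ_p$ is a quotient of $D_v$.
\end{lemma}

\begin{proof}
We have $D_v=\Gal(E)$ for an algebraic extension $E$ of some $\QQ_\ell$.
If $p^\infty$ divides $[E:\QQ_\ell]$, then ${\rm cd}_p(D_v)\leq 1$ by \cite[Theorem 7.1.8]{NSW}, so the maximal pro-$p$ quotient of $D_v$ is free of rank $n_v$.

Otherwise, $E$ has an unramified $\ZZ_p$-extension. If $\ell\neq p$, then $n_v\leq 2$ and we are done.
So let $\ell=p$. For every sufficiently large finite subextension $E_1$ of $E/\QQ_p$, the degree $[E:E_1]$ is prime to $p$, hence $D_v$ maps onto the maximal pro-$p$ quotient $\mathcal{D}$ of $\Gal(E_1)$.
Let $N=[E_1:\QQ_p]$. If $\zeta_p\notin E_1$, then $\mathcal{D}$ is free of rank $n=N+1$.
If $\zeta_p\in E_1$, then $\mathcal{D}$ is a Demushkin group of rank $n=N+2$, and $n$ is even if $p$ is odd \cite[Theorem 7.5.11]{NSW}.
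Such a group has a free quotient of rank $\lfloor n/2\rfloor$: Its defining relation in the standard generators $x_1,\dots,x_n$ (see \cite[\S3.9]{NSW}) becomes trivial if we kill the $x_i$ with $i$ odd, for $n$ even, or $x_1$ and the $x_i$ with $i$ even, for $n$ odd.
In all cases $\mathcal{D}$ has a free quotient of rank $\lceil n/\kappa\rceil$.
If $E/\QQ_p$ is finite we take $E_1=E$, and if not, $n$ can be made arbitrarily large.
\end{proof}

\begin{lemma}\label{lem:hasse}
The map $H^2(\Gal(K),\ZZ/p)\to\prod_v H^2(D_v,\ZZ/p)$ is injective.
\end{lemma}

\begin{proof}
For a number field $k$ this is the Brauer--Hasse--Noether theorem for $k(\zeta_p)$, since $[k(\zeta_p):k]$ is prime to $p$.
In general, write $K$ as the union of a chain $k_0\subseteq k_1\subseteq\cdots$ of number fields such that a given class $\alpha\neq0$ comes from a class $\alpha_0$ over $k_0$.
The set $\Sigma_n$ of places of $k_n$ at which the restriction of $\alpha_0$ is nonzero is finite and nonempty, and $\Sigma_{n+1}$ maps to $\Sigma_n$.
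An element of $\varprojlim\Sigma_n$ is a place of $K$ at which $\alpha$ is nonzero.
\end{proof}

We will need the Grunwald--Wang theorem in the following form:

\begin{proposition}[{\cite[\S9.2]{NSW}}]\label{prop:GW}
Let $T$ be a finite set of places of a number field $k$ and let $q$ be a power of $p$. The cokernel of
\[
 \Hom(\Gal(k),\ZZ/q)\to\prod_{w\in T}\Hom(D_w,\ZZ/q)
\]
has order at most $2$, and it is trivial if $q=p$.
\end{proposition}

\section{Finitely many active places}
\noindent
In this section we assume that the set $S$ of active places of $K$ is finite.
For a real place $v$ let $c_v$ be the generator of $D_v$.
A {\bf local datum} with values in a finite $p$-group $G$ is a family of homomorphisms $\varphi_v\colon D_v\to G$, one for each place $v$ of $K$, such that for real $v$ the element $\varphi_v(c_v)$ depends only on the restriction of $v$ to some fixed number field.
A homomorphism $\psi\colon\Gal(K)\to G$ {\bf fits} the datum if $\psi|_{D_v}$ is conjugate to $\varphi_v$ for every $v$.

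\begin{lemma}\label{lem:abelian}
Every local datum with values in an elementary abelian $p$-group is fitted by some homomorphism.
\end{lemma}

\begin{proof}
We may assume that the group is $\ZZ/p$.
Choose a number field $k\subseteq K$ such that the places in $S$ have distinct restrictions to $k$, each $\varphi_v$ with $v\in S$ extends to $D_{v|k}$, and $\varphi_v(c_v)$ depends only on $v|k$ for real $v$.
Apply Proposition~\ref{prop:GW}, with $q=p$, to the finitely many places of $k$ that lie below a real place or a place in $S$, and restrict the resulting character to $\Gal(K)$.
At the remaining places of $K$ there is no condition to check.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $(\varphi_v)_v$ be a local datum with values in a finite $p$-group $G$, let $Z\lhd G$ be of order $p$, and let $\psi\colon\Gal(K)\to G/Z$ fit $(\varphi_v \bmod Z)_v$.
Then $\psi$ lifts to a homomorphism $\Gal(K)\to G$ that fits $(\varphi_v)_v$.
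\end{lemma}

\begin{proof}
The group $Z$ is central, so the obstruction to lifting $\psi$ lies in $H^2(\Gal(K),\ZZ/p)$.
For each $v$ a conjugate of $\varphi_v$ lifts $\psi|_{D_v}$. By Lemma~\ref{lem:hasse}, $\psi$ therefore has a lift $\psi'\colon\Gal(K)\to G$.

Two lifts of $\psi|_{D_v}$ differ by a character, so for each $v$ there is $\xi_v\in\Hom(D_v,Z)$ such that $\xi_v\cdot\psi'|_{D_v}$ is conjugate to $\varphi_v$. We take $\xi_v$ trivial whenever this is possible.
For real $v$ the group $\Hom(D_v,Z)$ has at most two elements, so $\xi_v(c_v)$ is determined by $\varphi_v(c_v)$ and the conjugacy class of $\psi'(c_v)$.
If $\psi'$ extends to $\Gal(k)$, then this class depends only on $v|k$.
Hence $(\xi_v)_v$ is a local datum. Lemma~\ref{lem:abelian} gives a character $\xi$ that fits it, and $\xi\psi'$ is the desired lift.
\end{proof}

\begin{proposition}\label{prop:finite}
If $K$ has only finitely many active places and $G$ satisfies the condition of Theorem~\ref{thm:main}, then $G$ is a Galois group over $K$.
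\end{proposition}

\begin{proof}
Let $\varphi_{v_1},\dots,\varphi_{v_n}$ be the given homomorphisms, and let $k\subseteq K$ be a number field on which the $v_i$ are distinct.
For a real place $v$ with $v|k=v_i|k$ put $\varphi_v(c_v)=\varphi_{v_i}(c_{v_i})$ if $v_i$ is real. Let all $\varphi_v$ that are not yet defined be trivial. This is a local datum.

Let $V=G/\Phi(G)$ be the Frattini quotient and let $V_0\leq V$ be spanned by the images of the $\varphi_v$.
Choose $u_1,\dots,u_s\in V$ that form a basis of $V/V_0$. By assumption $s\leq\rho_p(K)$, so there are linearly independent characters $\chi_1,\dots,\chi_s\colon\Gal(K)\to\ZZ/p$ that vanish on every $D_v$.
By Lemma~\ref{lem:abelian}, some $\psi_0\colon\Gal(K)\to V_0$ fits the datum modulo $\Phi(G)$. Then so does
\[
 \psi=\psi_0+\chi_1u_1+\dots+\chi_su_s\colon\Gal(K)\to V.
\]
The image of $\psi$ contains $V_0$ and maps onto $V/V_0$, so $\psi$ is surjective.
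Applying Lemma~\ref{lem:lift} along a chief series of $G$ through $\Phi(G)$, we lift $\psi$ to a homomorphism $\Gal(K)\to G$. It is surjective because it is so modulo $\Phi(G)$.
\end{proof}

\section{Infinitely many active places}
\noindent
Let $k$ be a number field and let $G$ be a finite $p$-group. Embed $G$ into some $\SL_n(k)$, let $Y=\SL_n/G$, and let $X$ be a smooth compactification of $Y$.
We will apply the following special case of the theorem of Harpaz and Wittenberg:

\begin{proposition}[{\cite[Th\'eor\`eme B]{HW}}]\label{prop:HW}
The set $X(k)$ is dense in the set of those $(y_w)_w\in\prod_wX(k_w)$ that satisfy $\sum_w\inv_w\alpha(y_w)=0$ for every $\alpha\in\Br(X)$.
\end{proposition}

It allows us to glue homomorphisms that have disjoint supports.

\begin{lemma}\label{lem:glue}
There is a finite set $T_0$ of places of $k$ with the following property.
Let $T\supseteq T_0$ be a finite set of places, let $T_1,\dots,T_d\subseteq T$ be disjoint, and for each $i$ let $\psi_i\colon\Gal(k)\to G$ be a homomorphism that is trivial on $D_w$ for all $w\in T\smallsetminus T_i$.
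Then there exists $\psi\colon\Gal(k)\to G$ such that $\psi|_{D_w}$ is conjugate to $\psi_i|_{D_w}$ for all $i$ and all $w\in T_i$.
\end{lemma}

\begin{proof}
For a field $E\supseteq k$, the fiber of $\SL_n\to Y$ over a point of $Y(E)$ defines a conjugacy class of homomorphisms $\Gal(E)\to G$.
Every class arises in this way, since $H^1(E,\SL_n)$ is trivial. The trivial class corresponds to the image of $\SL_n(E)$, and for $E=k_w$ the class is a locally constant function of the point.

Let $o\in Y(k)$ be the image of $1$ and let $B=\{\alpha\in\Br(X)\mid\alpha(o)=0\}$, so that $\Br(X)=\Br(k)\oplus B$.
Since $X$ is geometrically unirational, $B$ is finite.
As $X$ is proper, there is a finite set $T_0$ such that every $\alpha\in B$ vanishes on $X(k_w)$ for all $w\notin T_0$.
Moreover, $\Br(\SL_n)=\Br(k)$, so every $\alpha\in B$ vanishes on the image of $\SL_n(k_w)$, for all $w$.

Let $x_i\in Y(k)$ define $\psi_i$. By the above, $\inv_w\alpha(x_i)=0$ for $\alpha\in B$ and $w\notin T_i$.
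Put $y_w=x_i$ if $w\in T_i$, and $y_w=o$ if $w$ lies in no $T_i$. For $\alpha\in B$, global reciprocity gives
\[
 \sum_w\inv_w\alpha(y_w)=\sum_{i=1}^d\sum_{w\in T_i}\inv_w\alpha(x_i)=\sum_{i=1}^d\sum_{w}\inv_w\alpha(x_i)=0.
\]
By Proposition~\ref{prop:HW} there is $x\in Y(k)$ arbitrarily close to $y_w$ for all $w\in T$. A homomorphism $\psi$ defined by $x$ has the required property.
\end{proof}

\begin{proposition}\label{prop:infinite}
If $K$ has infinitely many active places, then every finite $p$-group $G$ is a Galois group over $K$.
\end{proposition}

\begin{proof}
Let $g_1,\dots,g_d$ generate $G$ and let $q$ be the exponent of $G$.
Choose $2d$ distinct active places $v_1,v_1',\dots,v_d,v_d'$, and for each place $v$ among them an epimorphism $\chi_v\colon D_v\to\ZZ/q$ (Lemma~\ref{lem:local}).
Let $k\subseteq K$ be a number field such that these places have distinct restrictions to $k$ and each $\chi_v$ extends to $D_{v|k}$. We fix such extensions.
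Let $T$ be the union of the set of these restrictions and the set $T_0$ of Lemma~\ref{lem:glue}.

Fix $i$, and view $\chi_{v_i}$ and $\chi_{v_i'}$ as elements of $\prod_{w\in T}\Hom(D_w,\ZZ/q)$ that are supported at one place.
By Proposition~\ref{prop:GW}, one of $\chi_{v_i}$, $\chi_{v_i'}$, $\chi_{v_i}+\chi_{v_i'}$ is the image of a character $\chi_i\colon\Gal(k)\to\ZZ/q$.
Let $T_i$ be the corresponding nonempty subset of $\{v_i|k,v_i'|k\}$, and define $\psi_i(\sigma)=g_i^{\chi_i(\sigma)}$.

Let $\psi\colon\Gal(k)\to G$ be as in Lemma~\ref{lem:glue}.
If $v\in\{v_i,v_i'\}$ lies over $T_i$, then $\psi(D_v)$ is conjugate to $\langle g_i\rangle$, because $\chi_v$ is surjective on $D_v$.
Thus $\psi(\Gal(K))$ contains a conjugate of each $g_i$. It therefore maps onto $G/\Phi(G)$, and so equals $G$.
\end{proof}

\section{Regular realizations}
\noindent
The following combinatorial lemma says that a bounded number of commutator relations for each generator cannot prevent a group with many generators from mapping onto $G$.

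\begin{lemma}\label{lem:ramsey}
Let $G$ be a finite $p$-group and let $e\geq1$. There exists $m$ such that for any elements $y_{il}$, $1\leq i\leq m$, $1\leq l\leq e$, of the free group $F_m$ on $x_1,\dots,x_m$, there is an epimorphism $\varphi\colon F_m\to G$ for which $\varphi(y_{il})$ commutes with $\varphi(x_i)$ for all $i$ and $l$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_d$ generate $G$. The augmentation ideal $I$ of $\FF_p[G]$ is nilpotent, so $I^N=0$ for some power $N$ of $p$.
Let $c_l(i;j_1,\dots,j_r)\in\FF_p$ be the coefficient of $X_{j_1}\cdots X_{j_r}$ in the Magnus expansion of $y_{il}$, that is, in its image under $x_j\mapsto 1+X_j$ in the ring of noncommutative power series over $\FF_p$.
For every homomorphism $\varphi\colon F_m\to G$ we have, in $\FF_p[G]$,
\begin{equation}\label{magnus}
 \varphi(y_{il})=\sum_{r<N}\ \sum_{j_1,\dots,j_r}c_l(i;j_1,\dots,j_r)\,(\varphi(x_{j_1})-1)\cdots(\varphi(x_{j_r})-1).
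\end{equation}

Color each subset $\{s_1<\dots<s_N\}$ of $\{1,\dots,m\}$ by the list of all the values $c_l(s_a;s_{a_1},\dots,s_{a_r})$, where $l\leq e$, $r<N$ and $1\leq a,a_1,\dots,a_r\leq N$.
The number of colors does not depend on $m$. If $m$ is large, Ramsey's theorem thus gives a set of $dN+N$ indices all of whose subsets of cardinality $N$ have the same color.
Let $J$ consist of its $dN$ smallest elements.
Any subset of $J$ with at most $N$ elements can be filled up to cardinality $N$ with the remaining, larger, indices.
Hence, for $r<N$ and $i,j_1,\dots,j_r\in J$, the coefficient $c_l(i;j_1,\dots,j_r)$ depends only on $l$ and on the order type of $(i,j_1,\dots,j_r)$.

Divide $J$ into consecutive blocks $J_1,\dots,J_d$ of cardinality $N$. Let $\varphi(x_j)=g_s$ for $j\in J_s$, and $\varphi(x_j)=1$ for $j\notin J$.
Then $\varphi$ is surjective, and for $i\notin J$ there is nothing to prove.

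Let $i\in J_s$. Only tuples $(j_1,\dots,j_r)$ with entries in $J$ contribute to \eqref{magnus}.
Call two of them equivalent if one is obtained from the other by replacing, for each $u\neq s$, its set of entries in $J_u$ by a subset of $J_u$ of the same cardinality, preserving the order.
Equivalent tuples contribute equal terms.
If a tuple has $a_u$ distinct entries in $J_u$, then its class has $\prod_{u\neq s}\binom{N}{a_u}$ elements.
Since $a_u<N$, this number is divisible by $p$ unless all entries lie in $J_s$.
Therefore $\varphi(y_{il})$ is a polynomial in $g_s$, and commutes with $\varphi(x_i)=g_s$.
\end{proof}

\begin{proposition}\label{prop:regular}
Let $K$ be a field of characteristic zero such that $K(\zeta_{2p})$ has only finitely many cyclic extensions of degree $p$.
Then every finite $p$-group $G$ is the Galois group of an extension of $K(t)$ that is regular over $K$.
\end{proposition}

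\begin{proof}
Let $q\geq p^2$ be a power of $p$ that is divisible by the exponent of $G$, let $c\geq1$ bound the nilpotency class of $G$, and let $\mathcal{V}$ be the variety of groups of exponent dividing $q$ and class at most $c$.
Put $K_1=K(\zeta_q)$ and $\Delta=\Gal(K_1/K)$.
Since $K_1/K(\zeta_{2p})$ is a finite Galois $p$-extension, the maximal pro-$p$ quotient of $\Gal(K_1)$ has finite rank $e_1$.
Let $e_0=e_1+|\Delta|$, and let $m$ be as in Lemma~\ref{lem:ramsey} for $e=e_0|\Delta|$.

Choose pairwise nonconjugate primitive elements $b_1,\dots,b_m$ of $K_1/K$, and let $U\subseteq\mathbb{A}^1_K$ be the complement of the points $\delta(b_i)$, $\delta\in\Delta$.
A point of $U(K)$ gives a decomposition $\pi_1(U)=\pi_1(U_{\bar K})\rtimes\Gal(K)$.
Let $P$ be the maximal quotient of $\pi_1(U_{\bar K})$ in $\mathcal{V}$.
By Riemann's existence theorem, $P$ is the free group of rank $m|\Delta|$ in $\mathcal{V}$.
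Any choice of one inertia generator above each point $\delta(b_i)$ is a basis of $P/\Phi(P)$, hence a free basis of the finite group $P$.

Let $\tau_i\in P$ generate an inertia group above $b_i$.
Each $\eta\in\Gal(K_1)$ fixes $b_i$ and $\zeta_q$, so $\eta(\tau_i)$ is conjugate to $\tau_i$. The same holds at the conjugates of $b_i$.
Thus $\Gal(K_1)$ acts trivially on $P/\Phi(P)$, and its image in $\Aut(P)$ is a $p$-group.
Consequently, the image of $\Gal(K)$ in $\Aut(P)$ is generated by the image of a set $\Gamma\subseteq\Gal(K)$ with $|\Gamma|\leq e_0$.

Lift each $\delta\in\Delta$ to $\gamma_\delta\in\Gal(K)$. The elements $\tau_{i\delta}=\gamma_\delta(\tau_i)$ form a free basis of $P$.
Let $\bar F_m$ be the maximal quotient of $F_m$ in $\mathcal{V}$, and define $\pi\colon P\to\bar F_m$ by $\pi(\tau_{i\delta})=x_i$.
For $\gamma\in\Gamma$ and $\delta\in\Delta$ write $\gamma\gamma_\delta=\gamma_{\delta'}\eta$ with $\eta\in\Gal(K_1)$.
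Then $\gamma(\tau_{i\delta})$ is conjugate to $\tau_{i\delta'}$, so there is $y_{i,\gamma,\delta}\in F_m$ with
\[
 \pi(\gamma(\tau_{i\delta}))=y_{i,\gamma,\delta}^{-1}\,x_i\,y_{i,\gamma,\delta}\quad\mbox{in }\bar F_m.
\]
Apply Lemma~\ref{lem:ramsey} to these elements. The resulting epimorphism $\varphi$ factors through $\bar F_m$, and $f=\varphi\circ\pi\colon P\to G$ satisfies $f(\gamma(\tau_{i\delta}))=\varphi(x_i)=f(\tau_{i\delta})$.
Hence $f$ is invariant under $\Gal(K)$, so it extends to a homomorphism $\pi_1(U)\to G$ that is trivial on the factor $\Gal(K)$.
This homomorphism is already surjective on $\pi_1(U_{\bar K})$, which means that the corresponding extension of $K(t)$ is regular over $K$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The condition is sufficient by Propositions~\ref{prop:finite} and~\ref{prop:infinite}.
Conversely, let $\varphi\colon\Gal(K)\to G$ be an epimorphism, let $V=G/\Phi(G)$, and let $V_0$ be the subspace spanned by the images of all $D_v$.
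It is spanned by the images of finitely many of them.
The dual of $V/V_0$ embeds into the space of characters of $\Gal(K)$ that vanish on every $D_v$, so $\dim V/V_0\leq\rho_p(K)$.
The condition follows, since a subset of $G$ that generates $V$ generates $G$.
\end{proof}

Let $r_p(K)$ be the dimension of the space of those characters $\Gal(K)\to\ZZ/p$ that vanish on $D_v$ for all real places $v$.

\begin{proposition}\label{prop:rank}
Let $K$ be an algebraic extension of $\QQ$ with $r_p(K)>\kappa(d-1)$.
Then every finite $p$-group $G$ that is generated by $d$ elements is a Galois group over $K$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:infinite} we may assume that the set $S$ of active places is finite.
A character that vanishes at the real places and at the places in $S$ vanishes at all places. Hence $r_p(K)\leq\rho_p(K)+\sum_{v\in S}n_v$, and
\[
 \rho_p(K)+\sum_{v\in S}\lceil n_v/\kappa\rceil\;\geq\; r_p(K)/\kappa\;>\;d-1.
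\]
We can therefore distribute $d$ generators of $G$ such that each $v\in S$ receives at most $\lceil n_v/\kappa\rceil$ of them and at most $\rho_p(K)$ are left over.
By Lemma~\ref{lem:local}, $D_v$ maps onto the subgroup generated by the elements that $v$ receives. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:auto}]
A character of odd order vanishes on every involution, and so does a quadratic character that lifts to $\ZZ/4$.
The assumption thus gives $r_p(K)\geq\kappa(d-1)+1$, and Proposition~\ref{prop:rank} applies.
\end{proof}

\begin{remark}
For odd $p$ the exponent $2d-1$ cannot be lowered. Let $\ell_1,\dots,\ell_{d-1}$ be distinct primes that are congruent to $1$ modulo $p$.
By \cite{Geyer}, there is an algebraic extension $K$ of $\QQ$ for which $\Gal(K)$ is the free profinite product of the groups $\Gal(\QQ_{\ell_i})$. Then $(\ZZ/p)^{2d-2}$ is a Galois group over $K$.
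Let $G$ be the free group of rank $d$, exponent $p$ and class at most $2$.
Every image of $\Gal(\QQ_{\ell_i})$ in $G$ is abelian, hence cyclic modulo $\Phi(G)$. So $G$ is not a Galois group over $K$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:hilb}]
Let $G$ be a finite $p$-group.
In case (a), $r_p(K)$ is infinite, so Proposition~\ref{prop:rank} gives a Galois extension $L/K$ with group $G$. Since $K$ is algebraically closed in $F$, we have $\Gal(LF/F)\cong G$.
In case (b), Proposition~\ref{prop:regular} gives a regular realization of $G$ over $K$, hence a Galois extension of $F(t)$ with group $G$.
As $F$ is Hilbertian, it specializes to a Galois extension of $F$ with group $G$ \cite[Lemma 13.1.1]{FriedJarden}.

It remains to verify the last assertion.
If $F=K$, then all finite abelian groups are Galois groups over $K$ \cite[\S16.3]{FriedJarden}, and (a) follows as in the proof of Theorem~\ref{thm:auto}.
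If $\zeta_{2p}\in F$, then $K=K(\zeta_{2p})$ has no real places, and (b) is the negation of (a).
Finally, let $p=2$, and suppose that $K$ has only finitely many real places and that (a) fails.
Then the maximal pro-$2$ quotient of $\Gal(K)$ is finitely generated. The maximal pro-$2$ quotient of $\Gal(K(\zeta_4))$ is an open subgroup of it, hence is finitely generated too, and (b) holds.
\end{proof}

\end{document}
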